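\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\B}{{\cal B}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\A}{{\cal A}}
\newcommand{\vv}{{\bf v}}

\begin{document}

\title{A short proof of the vector clique decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assign a real weight to each graph on $k$ vertices, and decompose an $n$-vertex graph into induced $k$-vertex subgraphs, covering every pair of vertices once, so as to maximize the average weight. Yuster proved that the worst-case value of this maximum has the same limit as that of its fractional relaxation, and that a decomposition asymptotically attaining this limit can be found in polynomial time. He proved the same for tournaments and for edge-colored complete graphs. His argument rests on the regularity lemma, the Frankl--R\"odl matching theorem and iterative absorption.

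We give a short proof of the whole theorem, including the algorithm, that uses none of these tools. The only theorem we quote is Wilson's theorem on decomposing complete graphs into cliques, which already underlies the formulation of the problem.
\end{abstract}

\section{Introduction}

A {\em $K_k$-decomposition} of a graph is a partition of its edge set into copies of $K_k$. Kirkman \cite{kirkman} determined the complete graphs that have one when $k=3$. For general $k$, the answer for large complete graphs is due to Wilson \cite{wilson-I,wilson-II,wilson-III}.

\medskip
\noindent
{\bf Wilson's Theorem.} {\em For every $k \ge 3$ and all sufficiently large $n$, the graph $K_n$ has a $K_k$-decomposition if and only if $k-1$ divides $n-1$ and $k(k-1)$ divides $n(n-1)$.}

\medskip
Fix $k \ge 3$, and call $n$ {\em admissible} if $K_n$ has a $K_k$-decomposition. The divisibility conditions are necessary for every $n$. Yuster \cite{yuster-vector} asked how well a decomposition can be adapted to additional data on the pairs of vertices. He considered three settings: graphs, tournaments, and complete graphs whose edges are colored from a fixed finite set. We fix one of these settings and refer to its objects as {\em structures}.

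Let $\vv$ be a real vector indexed by the isomorphism classes of $k$-vertex structures. In an $n$-vertex structure $G$, the {\em weight} $\vv(Y)$ of a $k$-set $Y$ is the coordinate of $\vv$ at $G[Y]$. A {\em $k$-decomposition} of $G$ is a $K_k$-decomposition $L$ of the complete graph on $V(G)$, and $\nu_\vv(L)$ is the average weight of its cliques. For admissible $n \ge k$, put
$$
\nu_\vv(G)=\max_L \nu_\vv(L)\,, \qquad \nu_\vv(n)=\min_{|V(G)|=n}\nu_\vv(G)\;.
$$
For other $n$, the value at the preceding admissible integer is used.

A {\em fractional $k$-decomposition} of $G$ is a nonnegative function $f$ on the $k$-subsets of $V(G)$ whose sum over the sets containing any given pair is $1$. Its average weight is
$$
\nu^*_\vv(f)=\frac{\binom k2}{\binom n2}\sum_Y f(Y)\vv(Y)\;.
$$
For every $n \ge k$, let $\nu^*_\vv(G)=\max_f\nu^*_\vv(f)$ and $\nu^*_\vv(n)=\min_{|V(G)|=n}\nu^*_\vv(G)$. The main result of \cite{yuster-vector} is the following.

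\begin{theorem}\label{t:main}
For every $k \ge 3$ and every vector $\vv$, in each of the three settings, the limits $\nu_\vv=\lim_{n\to\infty}\nu_\vv(n)$ and $\nu^*_\vv=\lim_{n\to\infty}\nu^*_\vv(n)$ exist, and
$$
\nu_\vv=\nu^*_\vv\;.
$$
Moreover, there is a deterministic polynomial time algorithm which, given a structure of admissible order $n$, returns a $k$-decomposition $L$ with $\nu_\vv(L) \ge \nu_\vv-o_n(1)$.
\end{theorem}

The proof in \cite{yuster-vector} has two stages. A fractional decomposition is first rounded to an almost complete packing. This uses the method of Haxell and R\"odl \cite{HR} in the form given in \cite{yuster-families}, and hence the regularity lemma and the matching theorem of Frankl and R\"odl \cite{FR}. The packing is then altered and completed by following the iterative absorption argument of Barber, K\"uhn, Lo and Osthus \cite{BKLO}. Regularity and the matching theorem also underlie the recent rounding theorems for weighted clique decompositions of Balogh, He, Krueger, Nguyen and Wigal \cite{BHKNW}. Absorption arguments have since been shortened, notably by Keevash \cite{keevash}, but completing a given packing remains a substantial task.

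Our proof has no completion stage, because the unused edges always form a union of edge-disjoint cliques of admissible order. Fix a large admissible $m$. We show that the pairs of any large structure of admissible order can be partitioned so that most of them lie in bounded blow-ups of $m$-vertex structures, and the rest lie in such cliques. A fractional decomposition of an $m$-vertex structure lifts, by an explicit formula, to an integral decomposition of its blow-up with nearly the same average weight. The remaining cliques are decomposed arbitrarily.

The new ingredient is Lemma \ref{l:tile}, which produces the blow-ups. It takes powers of a transversal design and applies Jensen's inequality once for each factor. The product of designs goes back to MacNeish \cite{macneish}, and the inequality is the standard count of complete partite hypergraphs, as in Erd\H{o}s \cite{erdos}. Making a small gain with each new factor is in the spirit of the nibble \cite{FR}, and of the partition of insensitive sets into subspaces in \cite{polymath}. The two other ingredients adapt known constructions, and we prove both. Lemma \ref{l:lift} is a version of Wilson's linear algebraic passage from designs of prime power index to designs of index one \cite{wilson-III}. Lemma \ref{l:frame} uses his truncation and weighting constructions \cite{wilson-I,wilson-II}; designs with prescribed proportions of block sizes were studied by Colbourn and R\"odl \cite{CR}. Randomly permuting a fixed design is also a familiar device, see for example \cite{yuster-triples}.

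Subsection \ref{ss:lift} treats a single blow-up. In Subsection \ref{ss:main} we state Lemmas \ref{l:tile} and \ref{l:frame} and deduce Theorem \ref{t:main}. These two lemmas are proved in Subsections \ref{ss:tile} and \ref{ss:frame}.

\section{Integer and fractional decompositions}

The three settings are handled together. Replacing $\vv$ by $c\vv+c'{\bf 1}$ with $c>0$ applies the same affine map to all the quantities above, so we assume that all weights lie in $[0,1]$.

Write $[m]=\{1,\ldots,m\}$, and let $K_m(t)$ be the complete $m$-partite graph with parts of size $t$, indexed by $[m]$. A {\em transversal} is an $m$-tuple with one vertex from each part, in order. If $t$ is coprime to $(m-1)!$ and each part is identified with ${\mathbb Z}_t$, then the $t^2$ transversals
\begin{equation}\label{e:td}
(w+z,\,w+2z,\,\ldots,\,w+mz)\,, \qquad w,z \in {\mathbb Z}_t\,,
\end{equation}
form a $K_m$-decomposition of $K_m(t)$, since any two entries determine $w$ and $z$.

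\subsection{From a fractional decomposition to a decomposition of a blow-up}\label{ss:lift}

A clique of $K_m(t)$ {\em lies over} $Y \subseteq [m]$ if $Y$ is the set of parts that it meets.

\begin{lemma}\label{l:lift}
Let $m \ge k$, let $q>m$ be prime, and let $t=q^{\binom m2}$. Let $\Q$ be a multiset of $k$-subsets of $[m]$ such that every pair lies in exactly $q$ members. Then $K_m(t)$ has a $K_k$-decomposition in which the number of cliques over each $k$-set is proportional to its multiplicity in $\Q$.
\end{lemma}
\Proof
Regard repeated members of $\Q$ as distinct. Identify each part with the space $W={\mathbb F}_q^{\binom{[m]}2}$, whose coordinates are indexed by the pairs in $[m]$, and let $Z=\{z \in W : \sum_p z_p=0\}$. For each pair $p$, label the members $Y$ that contain $p$ bijectively by elements $c_p(Y) \in {\mathbb F}_q$, and put $c_p(Y)=0$ for the other members.

For each $(Y,w,z) \in \Q \times W \times Z$ take the clique over $Y$ whose vertex $x^i$ in part $i \in Y$ has the coordinates
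$$
x^i_p=
\begin{cases}
w_p+iz_p & \text{if } i \ne \max p\,,\\
w_p+(\min p)z_p+c_p(Y) & \text{if } i=\max p\,.
\end{cases}
$$
Every member of $\Q$ receives $|W||Z|$ cliques. Note that $z_p$ has the same coefficient in $x^i_p$ and $x^j_p$, for $i \ne j$, exactly when $p=\{i,j\}$.

Now prescribe an edge $x^ix^j$ with $i<j$, and let $p=\{i,j\}$. We solve for $(Y,w,z)$. The equation $x^j_p-x^i_p=c_p(Y)$ holds for exactly one member $Y \supseteq p$. For each $p' \ne p$, the equation for $x^j_{p'}-x^i_{p'}$ then has a unique solution $z_{p'}$. The condition $z \in Z$ determines $z_p$, and finally $x^i$ determines $w$. So the edge lies in exactly one clique.
\qed

\medskip
Let $G$ be a structure. The {\em type} of an $m$-tuple $(y_1,\ldots,y_m)$ of distinct vertices is the structure on $[m]$ for which $i \mapsto y_i$ is an isomorphism onto $G[\{y_1,\ldots,y_m\}]$. A copy of $K_m(t)$ in the complete graph on $V(G)$ is {\em homogeneous} if all its $t^m$ transversals have the same type. These are the blow-ups mentioned in the introduction. Nothing is required of the pairs inside a part.

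\begin{corollary}\label{c:lift}
Let $m \ge k$ be admissible and let $\epsilon>0$. There is an integer $t>1$, coprime to $m!$, such that every homogeneous copy of $K_m(t)$, in any structure, has a $K_k$-decomposition of average weight at least $(1-\epsilon)\nu^*_\vv(m)$.
\end{corollary}
\Proof
The fractional $k$-decompositions on $[m]$ form a polytope with rational vertices. Let $\lambda$ be a common denominator of their coordinates. Choose a prime $q>\max\{m,\lambda/\epsilon\}$, write $q=a\lambda+b$ with $0 \le b<\lambda$, and let $t=q^{\binom m2}$.

Consider a homogeneous copy of $K_m(t)$ whose transversals have type $H$. Some vertex $f$ of the polytope is optimal for $H$. Form $\Q$ by taking each $k$-set $Y$ exactly $a\lambda f(Y)$ times, and adding $b$ copies of a $K_k$-decomposition of $K_m$. Every pair is covered $q$ times, and the average weight of $\Q$ in $H$ is at least
$$
\frac{a\lambda}{q}\,\nu^*_\vv(H) \ge (1-\epsilon)\nu^*_\vv(m)\;.
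$$
A clique over $Y$ extends to a transversal, so it has the weight of $Y$ in $H$. Hence the decomposition given by Lemma \ref{l:lift} has the same average weight as $\Q$.
\qed

\subsection{From blow-ups to a decomposition}\label{ss:main}

To find homogeneous copies we use a lemma that allows an arbitrary notion of type. Fix a finite nonempty set $V$ and a map $\tau:V^m \to [r]$. When the vertices of $K_m(s)$ are labeled by elements of $V$, the type of a transversal is the value of $\tau$ on its labels. As before, a copy of $K_m(t)$ (with its $i$th part inside the $i$th part of $K_m(s)$) is homogeneous if all its transversals have the same type.

\begin{lemma}\label{l:tile}
Let $t$ be coprime to $m!$, let $\epsilon>0$, and let $s=t^d$ with $d \ge (r/\epsilon)^{t^m}$. For each labeling $x$ of $K_m(s)$ one can choose a decomposition of $K_m(s)$ into homogeneous copies of $K_m(t)$ and copies of $K_m$ so that the following holds. If $u(x)$ is the fraction of edges in the copies of $K_m$, and the labels are independent and uniform in $V$, then ${\mathbb E}[u(x)] \le \epsilon$.
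\end{lemma}

The bound on $d$ does not depend on $V$ or $\tau$. The next lemma involves no structures or weights. It lets us pass from one admissible order to all large ones, and it also yields the algorithm.

\begin{lemma}\label{l:frame}
There is a deterministic algorithm which, given admissible $N,n \ge k$, decomposes $K_n$ into copies of $K_N$ and copies of $K_k$ in time $O_N(n^3)$. If $n$ is sufficiently large in terms of $N$, the copies of $K_N$ cover at least a $1-1/N$ fraction of the edges.
\end{lemma}

These tools give the following comparison between the integral and fractional problems.

\begin{lemma}\label{l:main}
Let $m \ge k$ be admissible and let $0<\epsilon<1/4$. Every structure $G$ of sufficiently large admissible order $n$ satisfies
$$
\nu_\vv(G) \ge (1-4\epsilon)\left(1-\frac1m\right)\nu^*_\vv(m)\;.
$$
\end{lemma}
\Proof
Take $t$ from Corollary \ref{c:lift}, and let $r$ be the number of structures on $[m]$. Since $t$ is coprime to $k(k-1)$, infinitely many of its powers are congruent to $1$ modulo $k(k-1)$. By Wilson's Theorem we may therefore fix an admissible $s=t^d \ge 1/\epsilon$ with $d \ge (r/\epsilon)^{t^m}$. Put $N=ms$.

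The graph $K_N$ splits into $m$ copies of $K_s$ and one copy of $K_m(s)$, which has at least a $1-1/m$ fraction of the edges. By (\ref{e:td}), $K_m(s)$ splits into copies of $K_m$, so $N$ is admissible. Apply Lemma \ref{l:frame} and split each $K_N$ into one $K_m(s)$ and $m$ copies of $K_s$. For large $n$ we obtain a fixed decomposition of $K_n$ into copies of $K_m(s)$, $K_s$ and $K_k$, in which the copies of $K_m(s)$ cover at least a $(1-\epsilon)(1-1/m)$ fraction of the edges.

Apply Lemma \ref{l:tile} with $V=V(G)$, where $\tau$ gives each tuple of distinct vertices its type in $G$ and is arbitrary on the other tuples. For $n \ge N^2$, a random labeling of $K_m(s)$ is injective with probability at least $1-\binom N2/n \ge 1/2$. So the mean of $u(x)$ over the injective labelings is at most $2\epsilon$.

Now map $V(K_n)$ onto $V(G)$ by a uniformly random bijection. Each copy of $K_m(s)$ receives a uniformly random injective labeling. By linearity of expectation, for some bijection the average of $u$ over these copies is at most $2\epsilon$. Fix this bijection, and decompose each copy as in Lemma \ref{l:tile}. The pairs of $V(G)$ are now partitioned into homogeneous copies of $K_m(t)$ and cliques of the admissible orders $m$, $s$ and $k$. The homogeneous copies cover at least a $(1-2\epsilon)(1-\epsilon)(1-1/m)$ fraction of the pairs.

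Decompose the homogeneous copies by Corollary \ref{c:lift}, and decompose the cliques into copies of $K_k$ arbitrarily. As the weights are nonnegative, the resulting $k$-decomposition has average weight at least $(1-2\epsilon)(1-\epsilon)^2(1-1/m)\nu^*_\vv(m)$.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{t:main}.}
We begin with the averaging argument of \cite{yuster-vector}. If $G$ has $n>k$ vertices, add up optimal fractional decompositions of the $n$ structures $G-y$, $y \in V(G)$, and divide by $n-2$. This is a fractional decomposition of $G$ with average weight $\frac1n\sum_y\nu^*_\vv(G-y) \ge \nu^*_\vv(n-1)$. Thus $\nu^*_\vv(n)$ is nondecreasing, and being bounded it has a limit $\nu^*_\vv$.

For admissible $n$ we have $\nu_\vv(n) \le \nu^*_\vv(n) \le \nu^*_\vv$. Letting $\epsilon \to 0$ and then $m \to \infty$ through admissible values in Lemma \ref{l:main} gives $\liminf_n \nu_\vv(n) \ge \nu^*_\vv$. Hence $\nu_\vv$ exists and equals $\nu^*_\vv$.

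We turn to the algorithm.\footnote{As usual, $k$ and $\vv$ are fixed and we assume that weights can be added and compared. For irrational $\vv$, rational approximations with error $o_n(1)$ suffice.} For admissible $N \ge k$, let $\A_N$ be the procedure that applies Lemma \ref{l:frame} to the complete graph on $V(G)$ and then finds, by exhaustive search, an optimal $k$-decomposition inside each copy of $K_N$. It takes time $O_N(n^3)$, and for large $n$ its output has average weight at least $(1-1/N)\nu_\vv(N)$.

Run $\A_k$ to completion, and run $\A_N$ for at most $n^4$ steps for each admissible $N$ with $k<N \le n$. (Admissibility is decided by the divisibility conditions and a fixed finite list of exceptions.) Return the best decomposition $L$ found. This takes polynomial time. For each fixed admissible $N$ and all sufficiently large $n$, the procedure $\A_N$ finishes within the time limit on every input, and so $\nu_\vv(L) \ge (1-1/N)\nu_\vv(N)$. This bound tends to $\nu_\vv$ as $N \to \infty$. Therefore $\nu_\vv(L) \ge \nu_\vv-o_n(1)$, uniformly in $G$.
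\qed

\subsection{Proof of Lemma \ref{l:tile}}\label{ss:tile}

Let $\Omega$ be a finite set, let $A \subseteq \Omega^m$ have density $\alpha$, and let $X_{i,a}$, for $i \in [m]$ and $a \in [t]$, be independent and uniform in $\Omega$. Then
\begin{equation}\label{e:box}
\Pr\left[(X_{1,a_1},\ldots,X_{m,a_m}) \in A \text{ for all } a_1,\ldots,a_m \in [t]\right] \ge \alpha^{t^m}\;.
\end{equation}
To see this, let $E_j$ be the event that the membership holds whenever $a_{j+1}=\cdots=a_m=1$, so that $\Pr[E_0]=\alpha$. Condition on all $X_{i,a}$ with $i \ne j$. Then $E_{j-1}$ is a condition on $X_{j,1}$, and $E_j$ imposes that same condition on each of $X_{j,1},\ldots,X_{j,t}$. Jensen's inequality gives $\Pr[E_j] \ge \Pr[E_{j-1}]^t$, and (\ref{e:box}) follows.

By induction on $d \ge 0$ we construct two things. The first is a $K_m$-decomposition $\B_d$ of $K_m(t^d)$, independent of the labels, whose members we call {\em blocks}. The second is a rule which, given a labeling, selects disjoint groups of blocks, each group decomposing a homogeneous copy of $K_m(t)$. A block in no group is {\em loose}. Let $u_d$ be the expected fraction of loose blocks. For $d=0$ there is a single block, which we leave loose, so $u_0=1$. We will arrange that
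\begin{equation}\label{e:decrement}
u_{d+1} \le u_d-(u_d/r)^{t^m}\;.
\end{equation}
This proves the lemma: if $u_d>\epsilon$, then each of the first $d$ steps lowers the value by more than $(\epsilon/r)^{t^m}$, which is impossible for $d \ge (r/\epsilon)^{t^m}$.

Suppose that $\B_d$ and its rule are given, and put $s=t^d$. View $\B_d$ as a subset of $[s]^m$, and a labeling of $K_m(s)$ as an element of $\Omega^m$, where $\Omega=V^s$. Let $\B \subseteq [t]^m$ be the decomposition (\ref{e:td}) of $K_m(t)$. Take the $i$th part of $K_m(ts)$ to be $\{i\} \times [t] \times [s]$, and let $X_{i,a} \in \Omega$ be the list of labels on $\{i\} \times \{a\} \times [s]$. Define $\B_{d+1}$ to consist of the cliques
$$
[b,\beta]=\{(i,b_i,\beta_i) : i \in [m]\}\,, \qquad b \in \B,\ \beta \in \B_d\;.
$$
These cliques can be collected in two ways.
\begin{itemize}
\item For fixed $b$, they form a copy of $\B_d$ on a copy $F_b$ of $K_m(s)$, labeled by $(X_{1,b_1},\ldots,X_{m,b_m})$. The graphs $F_b$ decompose $K_m(ts)$, so $\B_{d+1}$ is a $K_m$-decomposition.
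\item For fixed $\beta$, they decompose the copy $R_\beta$ of $K_m(t)$ on the vertices $(i,a,\beta_i)$, where $i \in [m]$ and $a \in [t]$.
\end{itemize}
The new rule first applies the old rule inside every $F_b$. At this point the expected fraction of loose blocks is $u_d$. Then, for each $\beta$, if $R_\beta$ is homogeneous and all its $t^2$ blocks are still loose, it makes them a new group. Let $p_\beta$ be the probability that this happens. The graphs $R_\beta$ partition the blocks into equal classes, so $u_d-u_{d+1}$ is the average of $p_\beta$ over $\beta \in \B_d$.

For $j \in [r]$, let $A_{\beta,j} \subseteq \Omega^m$ be the set of labelings of $K_m(s)$ in which $\beta$ has type $j$ and is left loose by the old rule. Let $\alpha_{\beta,j}$ be its density. The average of $\alpha_{\beta,j}$ over all $\beta$ and $j$ is $u_d/r$. Suppose that
$$
(X_{1,a_1},\ldots,X_{m,a_m}) \in A_{\beta,j} \quad \text{for all } (a_1,\ldots,a_m) \in [t]^m\;.
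$$
Then every transversal of $R_\beta$ has type $j$. Taking $(a_1,\ldots,a_m)=b \in \B$ shows also that every block $[b,\beta]$ is loose after the old rule is applied. So $R_\beta$ yields a new group, and (\ref{e:box}) gives $p_\beta \ge \alpha_{\beta,j}^{t^m}$ for each $j$. Averaging over $\beta$ and $j$ and using convexity, we obtain (\ref{e:decrement}).
\qed

\subsection{Proof of Lemma \ref{l:frame}}\label{ss:frame}

Put $h=k-1$. The integers satisfying the divisibility conditions are those of the form $h\ell+1$ with $k \mid \ell(\ell-1)$. By Wilson's Theorem there is a constant $\ell_0 \ge 1$ such that all of them with $\ell \ge \ell_0$ are admissible. Observe that if we delete a vertex of $K_{h\ell+1}$, together with the edges of $\ell$ edge-disjoint copies of $K_k$ through it, then $K_\ell(h)$ remains.

We first prepare two fixed ingredients. By Wilson's Theorem for $K_N$, there is a multiple $M \ge \max\{\ell_0,N^2\}$ of $N(N-1)$ such that $K_{hM+1}$ has a $K_N$-decomposition. Since $N$ is admissible, $k \mid M$. Fix a vertex of this decomposition, and break each $K_N$ through it into copies of $K_k$. The broken cliques are a fraction $N/(hM+1) \le 1/(2N)$ of all the cliques. Deleting the vertex as above gives
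\begin{enumerate}
\item[(i)] a decomposition of $K_M(h)$ into copies of $K_N$ and $K_k$, in which the copies of $K_N$ cover at least a $1-1/(2N)$ fraction of the edges.
\end{enumerate}
Also $h(M+1)+1$ is admissible, so deleting a vertex gives
\begin{enumerate}
\item[(ii)] a $K_k$-decomposition of $K_{M+1}(h)$.
\end{enumerate}
The number $M$ and both ingredients can be found by exhaustive search, in time depending only on $k$ and $N$.

Now let $n=h\ell+1$ be admissible, and put $D=\ell_0+M\cdot M!$. If $\ell<(M+1)D$, find a $K_k$-decomposition of $K_n$ by exhaustive search. Otherwise write
$$
\ell=Mg+g'\,, \qquad g \equiv 1 \bmod M!\,, \qquad \ell_0 \le g'<D\;.
$$
Then $g>g' \ge \ell_0$. Modulo $k$ we have $g \equiv 1$ and $g' \equiv \ell$, so $hg+1$ and $hg'+1$ are admissible.

Set aside one vertex $\infty$, and split the other vertices into $\ell$ clusters of size $h$. Arrange the clusters in $M+1$ rows. Each of the first $M$ rows is indexed by ${\mathbb Z}_g$, and the last row by a $g'$-subset of ${\mathbb Z}_g$. Each row together with $\infty$ spans a smaller clique of admissible order, which we decompose recursively.

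It remains to cover the edges between different rows. For each $(w,z) \in {\mathbb Z}_g^2$, select the cluster with index $w+iz$ in row $i$, for $1 \le i \le M+1$, whenever it exists. As in (\ref{e:td}), any two clusters in different rows are selected together exactly once. These selections therefore decompose the remaining edges into $g(g-g')$ copies of $K_M(h)$ and $gg'$ copies of $K_{M+1}(h)$. We decompose them by (i) and (ii).

As $n \to \infty$ with $N$ fixed, $g'$ stays bounded and $n \sim hMg$. So the copies of $K_M(h)$ cover
$$
g(g-g')\binom M2h^2=\left(1-\frac1M-o(1)\right)\binom n2
$$
edges. Since $M \ge N^2$ and $N \ge 3$, the fraction of edges in copies of $K_N$ is at least $1-1/N^2-1/(2N)-o(1)$, which exceeds $1-1/N$ for large $n$.

Finally, each call of the recursion performs $O_N(1)$ operations on $O(\log n)$-bit integers for each edge that it covers itself, and every edge is covered once. The total time is therefore $O_N(n^3)$.
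\qed

\begin{thebibliography}{99}

\bibitem{BHKNW}
J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen and M.~C. Wigal,
Clique covers and decompositions of cliques of graphs,
{\em Advances in Combinatorics} 2026:9; arXiv:2412.05522.

\bibitem{BKLO}
B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus,
Edge-decompositions of graphs with high minimum degree,
{\em Adv. Math.} 288 (2016), 337--385.

\bibitem{CR}
C.~J. Colbourn and V.~R\"odl,
Percentages in pairwise balanced designs,
{\em Discrete Math.} 77 (1989), 57--63.

\bibitem{erdos}
P.~Erd\H{o}s,
On extremal problems of graphs and generalized graphs,
{\em Israel J. Math.} 2 (1964), 183--190.

\bibitem{FR}
P.~Frankl and V.~R\"odl,
Near perfect coverings in graphs and hypergraphs,
{\em European J. Combin.} 6 (1985), 317--326.

\bibitem{HR}
P.~E. Haxell and V.~R\"odl,
Integer and fractional packings in dense graphs,
{\em Combinatorica} 21 (2001), 13--38.

\bibitem{keevash}
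P.~Keevash,
A short proof of the existence of designs,
arXiv:2411.18291 (2024).

\bibitem{kirkman}
T.~P. Kirkman,
On a problem in combinations,
{\em Cambridge and Dublin Math. J.} 2 (1847), 191--204.

\bibitem{macneish}
H.~F. MacNeish,
Euler squares,
{\em Ann. of Math.} 23 (1922), 221--227.

\bibitem{polymath}
D.~H.~J. Polymath,
A new proof of the density Hales--Jewett theorem,
{\em Ann. of Math.} 175 (2012), 1283--1327.

\bibitem{wilson-I}
R.~M. Wilson,
An existence theory for pairwise balanced designs I,
{\em J. Combin. Theory Ser. A} 13 (1972), 220--245.

\bibitem{wilson-II}
R.~M. Wilson,
An existence theory for pairwise balanced designs II,
{\em J. Combin. Theory Ser. A} 13 (1972), 246--273.

\bibitem{wilson-III}
R.~M. Wilson,
An existence theory for pairwise balanced designs III,
{\em J. Combin. Theory Ser. A} 18 (1975), 71--79.

\bibitem{yuster-triples}
R.~Yuster,
The number of edge-disjoint transitive triples in a tournament,
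{\em Discrete Math.} 287 (2004), 187--191.

\bibitem{yuster-families}
R.~Yuster,
Integer and fractional packing of families of graphs,
{\em Random Structures Algorithms} 26 (2005), 110--118.

\bibitem{yuster-vector}
R.~Yuster,
Vector clique decompositions,
arXiv:1902.00682 (2019).

\end{thebibliography}

\end{document}
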